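\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks = true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sK}{\mathsf{K}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\chara}{char}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
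\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The decomposition map for disconnected reductive groups]{The decomposition map for\\ disconnected reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cokernel of the decomposition map, and the torsion in the Grothendieck group of integral representations, for every disconnected reductive group scheme over a Henselian discrete valuation ring. The residue characteristic $p$ may divide the order of the component group. Both groups can be nonzero, so the theorems of Brauer and Swan on finite groups do not extend to this setting. We give sharp bounds for their exponents, and we decide when the decomposition map is injective and when it is surjective. In mixed characteristic we also consider component groups that are only finite and flat.
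\end{abstract}

\maketitle

\section{Introduction}

Let $\O$ be a discrete valuation ring with fraction field $\K$ and residue field $\F$ of characteristic $p>0$, and let $G$ be a flat affine $\O$-group scheme. Extension of scalars and reduction of lattices define maps between Grothendieck groups of representations
\[
\sK(G) \xrightarrow{\ j\ } \sK(G_\K) \xrightarrow{\ d\ } \sK(G_\F).
\]
We call $G$ a \emph{disconnected reductive group} if it is an extension of a finite \'etale group scheme $A$ by a reductive group scheme $G^\circ$. The aim of this paper is to describe $j$ and $d$ for all such groups.

If $G$ is split and connected, both maps are isomorphisms, by Serre~\cite{serre}. If $G$ is a finite group and $\O$ is complete of mixed characteristic, then $j$ is an isomorphism by Swan's theorem~\cite[(39.10)]{cr}, and $d$ is surjective by Brauer's theorem~\cite[Theorem~33]{serre-lin}. Achar, Hardesty and Riche~\cite[\S4]{ahr} proved that $j$ and $d$ are isomorphisms for a disconnected reductive group when $\O$ is strictly Henselian of mixed characteristic and $p \nmid |A|$. For $p$ dividing $|A|$, the two classical cases suggest that $j$ should remain bijective and $d$ surjective. Both expectations fail, already for an extension of $(\Z/2)^2$ by $\mathrm{SL}_2$ defined over $\Z$.

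We prove the following results. Here $|A|_p$ is the $p$-part of the order of $A$.
\begin{enumerate}
\item
Let $\O$ be Henselian, with any residue field and of equal or mixed characteristic, and let $G$ be any disconnected reductive group, split or not. We write $\coker d$ and $\ker j$ as explicit sums of cyclic $p$-groups, indexed by pairs consisting of a dominant weight and a $p$-regular component (Theorem~\ref{thm:main}). Both are killed by $|A|_p$, and this bound is sharp. The formula for $\ker j$ extends to all discrete valuation rings (Proposition~\ref{prop:hensel}).
\item
In the same setting, $d$ is injective if and only if $\chara\K=p$ or $p\nmid|A|$. So the conclusion of~\cite{ahr} holds over any Henselian base when $p\nmid |A|$, and in mixed characteristic it holds only then.
\item
Suppose in addition that $\chara \K=0$ and $\F$ is algebraically closed. Then $d$ is surjective if and only if the Clifford cocycles of the minuscule weights have order prime to $p$. There is a similar criterion for $j$, and the exponent of $\ker j$ is at most $|A|_p^{1/2}$, which is again sharp (Theorem~\ref{thm:closed}).
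\item
Over the base rings of~\cite{ahr}, we allow $A$ to be any finite flat group scheme. Then $\coker d$ is still killed by $|A|_p$, and $d$ is bijective if and only if $A_\F$ is linearly reductive (Theorem~\ref{thm:flat}). In this generality we do not determine $\coker d$ exactly.
\end{enumerate}

The algebras of Section~\ref{sec:reduction} combine the twisted group algebras of~\cite{ahr} with the Tits algebras~\cite{tits} of non-split groups. Proposition~\ref{prop:ch} is an integral relative of the highest weight theory of~\cite{ahr}, and of the description of the representation ring over an algebraically closed field by Johnston, Mart\'in Duro and Rumynin~\cite{jmr}. Section~\ref{sec:brauer} uses Brauer's induction argument, together with a Galois twist of conjugation that goes back to Witt, Berman and Reynolds~\cite{reynolds}. Decomposition matrices of twisted group algebras were studied by Hiss and Lux~\cite{hl}, in connection with a conjecture of Pahlings and Plesken that their elementary divisors are powers of $p$. We have not had access to the full text of~\cite{hl}, and we claim no priority for the cokernel of $d$ for a single twisted group algebra over a splitting field. Swan's property for orders in $p$-adic group algebras is considered in~\cite[\S4]{ct}.

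\section{Reduction to crossed products}
\label{sec:reduction}

In this section we replace $G$ by a family of finite $\O$-algebras, one for each dominant weight.

\subsection{Setting}
\label{ss:setting}

We write $\pi$ for a uniformizer of $\O$ and $v$ for the valuation. Except in~\S\ref{ss:hensel}, the ring $\O$ is Henselian. The letter $\bk$ denotes one of $\O$, $\K$, $\F$, and all modules are finitely generated over $\bk$.

Let $i:\sK(G_\F)\to\sK(G)$ be the map that regards a $G_\F$-module as a $G$-module. By~\cite[\S2]{serre}, the sequence
\begin{equation}\label{eqn:loc}
\sK(G_\F)\xrightarrow{\ i\ }\sK(G)\xrightarrow{\ j\ }\sK(G_\K)\to 0
\end{equation}
is exact, and $i\circ d=0$. Hence $\ker j\cong \sK(G_\F)/\ker i$ is a quotient of $\coker d$. The same notation and facts apply to finite flat $\O$-algebras.

Until Section~\ref{sec:flat}, $G$ is a disconnected reductive group. Let $\bA$ be the group of geometric points of $A$, and let $m$ be the square of the prime-to-$p$ part of $|\bA|$. An element of finite order is \emph{$p$-regular} if its order is prime to $p$.

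\begin{lem}\label{lem:split}
There is a finite \'etale local $\O$-algebra $\O'$, Galois over $\O$, such that:
\begin{enumerate}
\item $\O'$ contains a primitive $m$-th root of unity, $A_{\O'}$ is constant, and $G^\circ_{\O'}$ is split, with split maximal torus $T$ and Borel subgroup $B\supset T$;
\item each $x\in\bA$ has a lift in $G(\O')$ normalizing $B$ and $T$, and if $x$ is $p$-regular this lift can be chosen of order dividing $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Only finitely many data are involved, so it suffices to check these properties when $\O'$ is the strict Henselization. The first follows from~\cite[Exp.~XXII, 2.3]{sga3}. Since $G\to A$ is smooth and surjective, $x$ lifts to $G(\O')$. The scheme of pairs $(B,T)$ is $G^\circ_{\O'}/T$, see~\cite[Exp.~XXII, 5.8.3]{sga3}, and $T$-torsors over a local ring are trivial. So all such pairs are conjugate under $G^\circ(\O')$, and the lift can be chosen to normalize $B$ and $T$.

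Suppose that $x$ has order $n$ prime to $p$. The lifts of powers of $x$ normalizing $B$ and $T$ form an extension of $\langle x\rangle$ by $T(\O')$. The group $T(\O')$ is $n$-divisible, and $n$ kills $H^2(\langle x\rangle,T(\O'))$. Hence this extension comes from an extension by the $n$-torsion of $T(\O')$, in which every element has order dividing $n^2$.
\end{proof}

We fix $\O'$, $B$ and $T$. Let $\Gamma$ be the Galois group, and put $\bk'=\O'\otimes_\O\bk$ and $\Pi=\bA\rtimes\Gamma$. The group $G(\O')\rtimes\Gamma$ acts semilinearly on $G^\circ_{\O'}$. Let $\bN$ be the stabilizer of $(B,T)$. The conjugacy of pairs used above also holds over the present ring $\O'$, so we have an exact sequence
\[
1\to T(\O')\to\bN\to\Pi\to1 .
\]
Thus $\Pi$ acts on $\bX=X^*(T)$. We take the roots of $B$ to be negative. Then $\Pi$ preserves the set $\bX^+$ of dominant weights. It also preserves the \emph{height} $\langle\mu,2\rho^\vee\rangle$ of a weight $\mu$, where $2\rho^\vee$ is the sum of the positive coroots. Let $\Lambda\subset\bX^+$ be a set of representatives for the $\Pi$-orbits.

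\subsection{Weight spaces}

For a $G_\bk$-module $V$, put $V'=\O'\otimes_\O V$. This is a $G^\circ_{\bk'}$-module with a semilinear action of $\bN$, subject to two conditions:
\begin{itemize}
\item the two actions of $T(\O')$ agree;
\item each $n\in\bN$ intertwines the $G^\circ_{\bk'}$-action with its twist by $n$.
\end{itemize}
The functor $V\mapsto V'$ is an equivalence with the category of such data. Indeed, $G(\O')\rtimes\Gamma=G^\circ(\O')\cdot\bN$, where the two factors meet in $T(\O')$, and $G_{\O'}$ is a disjoint union of translates of $G^\circ_{\O'}$. So such a datum is a $G_{\bk'}$-module with a compatible action of $\Gamma$, and Galois descent applies.

For $\lambda\in\bX^+$, let $\bN^\lambda$, $\Pi^\lambda$ and $\bA^\lambda$ be the stabilizers of $\lambda$. Let $\sA^\lambda$ be the quotient of the skew group ring $\O'\rtimes\bN^\lambda$ by the relations $t=\lambda(t)$ for $t\in T(\O')$. It is a crossed product
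\[
\sA^\lambda=\bigoplus_{\gamma\in\Pi^\lambda}\O'\,\tilde\gamma ,
\]
where $\tilde\gamma$ is the image of a lift of $\gamma$ to $\bN$. The weight space $V'_\lambda$ is a module over $\sA^\lambda_\bk=\bk\otimes_\O\sA^\lambda$, and it is an exact functor of $V$.

\subsection{Comparison of Grothendieck groups}

\begin{prop}\label{prop:ch}
For $\bk\in\{\O,\K,\F\}$, the map
\[
\ch:\sK(G_\bk)\to\bigoplus_{\lambda\in\Lambda}\sK(\sA^\lambda_\bk),\qquad [V]\mapsto([V'_\lambda])_{\lambda},
\]
is an isomorphism. These isomorphisms commute with $i$, $j$ and $d$.
\end{prop}

\begin{proof}
The second assertion is clear, since the weight spaces of a lattice are lattices.

Given an $\sA_\bk^\lambda$-module $E$, put $\tilde E=\bigoplus_{n\in\bN/\bN^\lambda}n\otimes E$, and let $B$ act on $n\otimes E$ through the weight $n\lambda$. We let $\bN$ act on $\Ind_B^{G^\circ_{\O'}}\tilde E$ by $(nf)(g)=n\cdot f(n^{-1}gn)$. The two conditions above hold, so this defines a $G_\bk$-module $\nabla(\lambda,E)$. By Kempf's vanishing theorem over $\O'$ (see~\cite[\S II.8.8]{jantzen}), we have
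\[
\nabla(\lambda,E)'\cong\bigoplus_{n\in\bN/\bN^\lambda}\nabla(n\lambda)\otimes_{\O'}(n\otimes E)
\]
as $G^\circ_{\O'}$-modules, where $\nabla(\mu)$ is the dual Weyl module, which is free over $\O'$. Hence $\nabla(\lambda,-)$ is exact. Moreover, evaluation at $1$ identifies the weight spaces of weights in $\Pi\lambda$ with $\tilde E$, and all other weights have smaller height.

We obtain a map $\nabla:\bigoplus_\lambda\sK(\sA^\lambda_\bk)\to\sK(G_\bk)$ such that $\ch\circ\nabla-\mathrm{id}$ strictly lowers heights. Heights of dominant weights are nonnegative integers, so $\ch\circ\nabla$ is bijective. It remains to show that $\nabla$ is surjective.

Let $V\neq0$, and let $h$ be the largest height of a weight of $V'$. The weights of height $h$ are dominant, because the Weyl group permutes the weights of $V'$. In particular $h\geq0$. The projection of $V'$ onto the sum of its weight spaces of height $h$ commutes with $B$ and with $\bN$. By Frobenius reciprocity it yields a morphism of $G_\bk$-modules
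\[
V\to\bigoplus_{\lambda\in\Lambda \text{ of height } h}\nabla(\lambda,V'_\lambda),
\]
which is bijective on the weight spaces of height $h$. Its kernel and cokernel have only weights of height less than $h$, and we conclude by induction on $h$.
\end{proof}

\section{Brauer characters of crossed products}
\label{sec:brauer}

We now fix $\lambda\in\bX^+$, and compute the image of $d$ and the kernel of $i$ for the algebra $\sA^\lambda$.

\subsection{Three indices}

For a subgroup $\bH\subset\Pi^\lambda$, put $\sA(\bH)=\bigoplus_{\gamma\in\bH}\O'\tilde\gamma$. Dimensions of $\sA_\K(\bH)$-modules and of $\sA_\F(\bH)$-modules are taken over $\K'$ and $\F'$ respectively. Consider the groups
\[
J_\F(\bH)=\sK(\sA_\F(\bH))\ \supset\ J_\O(\bH)=\ker i\ \supset\ J_\K(\bH)=\im d .
\]
Any exact $\O$-linear functor from $\sA(\bH)$-modules to $\sA(\bH')$-modules preserves lattices and commutes with reduction modulo $\pi$. It therefore sends $J_\bk(\bH)$ into $J_\bk(\bH')$. This applies in particular to restriction and induction.

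Let $n_\bk(\bH)$ be the positive generator of $\dim(J_\bk(\bH))\subset\Z$. We have
\[
n_\F(\bH)\mid n_\O(\bH)\mid n_\K(\bH).
\]
For $\bk=\F$ or $\K$, the integer $n_\bk(\bH)$ is the gcd of the dimensions of the simple $\sA_\bk(\bH)$-modules.

To describe $n_\O(\bH)$ we use the following standard fact, which is valid for flat affine group schemes and for finite flat algebras over any discrete valuation ring. For two stable lattices $L_1,L_2$ in a module over $\K$, put $[L_1:L_2]=[L_1/L_3]-[L_2/L_3]$, where $L_3=L_1\cap L_2$. By d\'evissage, we regard this as an element of the Grothendieck group over $\F$. For an automorphism $u$, put $\delta(u)=[L:uL]$. This does not depend on $L$, since $[L_1:L_2]=[uL_1:uL_2]$.

\begin{lem}\label{lem:kernel}
The kernel of $i$ contains all the classes $\delta(u)$, and it is generated by those for which $u$ is an automorphism of a simple module. In particular, $n_\O(\bH)$ is the gcd of the integers $v(\det_{\K'}u)$, where $u$ runs over the automorphisms of simple $\sA_\K(\bH)$-modules.
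\end{lem}

\begin{proof}
By the localization and d\'evissage theorems~\cite[\S5]{quillen}, $\ker i$ is the image of the boundary map from $K_1$ of the category of modules over $\K$. This $K_1$ is the direct sum of the groups $K_1$ of the endomorphism algebras of the simple modules, so it is generated by automorphisms of simple modules. The boundary of $u$ is $\pm\delta(u)$, see~\cite[Chap.~V, \S\S5--6]{weibel}. Finally, $\dim\delta(u)=v(\det_{\K'}u)$. (For orders in semisimple algebras, this description of $\ker i$ is due to Heller and Reiner~\cite{hr}.)
\end{proof}

\subsection{Projective modules}

\begin{lem}\label{lem:proj}
The group $J_\F(\bH)/J_\K(\bH)$ is a finite $p$-group, and $n_\K(\bH)/n_\F(\bH)$ divides $|\bA|_p$.
\end{lem}

\begin{proof}
Since $\O$ is Henselian, idempotents lift from $\sA_\F(\bH)$ to $\sA(\bH)$. So $J_\K(\bH)$ contains the classes of all projective $\sA_\F(\bH)$-modules.

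Let $E$ be an $\sA_\F(\bH)$-module and $M$ an $\F_p[\bH]$-module. Then $E\otimes_{\F_p}M$ is an $\sA_\F(\bH)$-module under the diagonal action. If $M$ is free, this module is induced from the trivial subgroup, hence free. So it is projective whenever $M$ is. By~\cite[Theorem~35]{serre-lin}, $|\bH|_p$ times the class of the trivial $\F_p[\bH]$-module is a difference of classes of projective modules. Hence $|\bH|_p[E]\in J_\K(\bH)$. This proves the first claim, and shows that $n_\K(\bH)/n_\F(\bH)$ is a power of $p$.

Put $\bH_0=\bH\cap\bA$. An $\sA_\F(\bH)$-module is projective as soon as it is projective over $\sA_\F(\bH_0)$. Indeed, $\bH/\bH_0$ acts faithfully on $\F'$, so some $t\in\F'$ satisfies $\sum_{\gamma\in\bH/\bH_0}\gamma(t)=1$. If $s$ is an $\sA_\F(\bH_0)$-linear section of a surjection of $\sA_\F(\bH)$-modules, then $\sum_{\gamma\in\bH/\bH_0}\tilde\gamma\, ts\,\tilde\gamma^{-1}$ is an $\sA_\F(\bH)$-linear section.

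Now $\bH_0$ acts freely on $\Pi/\Gamma$. Therefore $E\otimes_{\F_p}\F_p[\Pi/\Gamma]$ is projective, of dimension $|\bA|\dim E$. It follows that $n_\K(\bH)$ divides $|\bA|\,n_\F(\bH)$.
\end{proof}

\subsection{Regular elements}
\label{ss:regular}

Let $\mu_m\subset\O'$ be the group of $m$-th roots of unity, and define $c:\Pi\to(\Z/m)^\times$ by $\gamma(\zeta)=\zeta^{c(\gamma)}$ for $\zeta\in\mu_m$. Let $\bS$ be the set of elements $g\in\bigcup_{x\in\bA^\lambda}(\O')^\times\tilde x$ with $g^m=1$. By Lemma~\ref{lem:split}, $\bS$ maps onto the set of $p$-regular elements of $\bA^\lambda$. The fibers of this map are the $\mu_m$-orbits. The group $\Pi^\lambda$ acts on both sets, by
\[
\gamma*g=\tilde\gamma\,g^{c(\gamma)^{-1}}\tilde\gamma^{-1},\qquad \gamma*x=\gamma\, x^{c(\gamma)^{-1}}\gamma^{-1},
\]
and $\gamma*(\zeta g)=\zeta(\gamma*g)$ for $\zeta\in\mu_m$.

Let $\Pi^{\lambda,x}$ be the stabilizer of a $p$-regular element $x\in \bA^\lambda$. It contains $x$. We say that $x$ is \emph{$\lambda$-regular} if $\Pi^{\lambda,x}$ fixes one, and hence all, of the lifts of $x$ in $\bS$. The element $1$ is always $\lambda$-regular. Let $\mathscr R^\lambda$ be a set of representatives for the $\Pi^\lambda$-orbits of $\lambda$-regular elements, and choose a lift $g_x\in\bS$ of each $x\in\mathscr R^\lambda$.

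Any $\sA^\lambda$-module $E$ is the direct sum of the eigenspaces $E(g,\zeta)$ of $g\in\bS$, for $\zeta\in\mu_m$. Semilinearity gives
\begin{equation}\label{eqn:eigen}
\tilde\gamma\cdot E(g,\zeta)=E(\gamma*g,\zeta).
\end{equation}
So if $x$ is $\lambda$-regular, $E\mapsto E(g_x,\zeta)$ is an exact functor from $\sA^\lambda$-modules, or from $\sA(\Pi^{\lambda,x})$-modules, to $\sA(\Pi^{\lambda,x})$-modules.

\subsection{Brauer characters}

Let $R$ be the ring of Witt vectors of the finite field $\F_p(\mu_m)\subset\F'$. For $\zeta\in\mu_m$, let $\hat\zeta\in R$ be the Teichm\"uller lift of its residue. For a module $E$ over $\sA^\lambda_\K$ or $\sA^\lambda_\F$, put
\[
\chi_E(g)=\sum_{\zeta\in\mu_m}\hat\zeta\,\dim E(g,\zeta)\qquad(g\in\bS).
\]
We use the same notation for subgroups of $\Pi^\lambda$, and extend it linearly in $E$. The map $d$ preserves $\chi$. We have $\chi_E(\zeta g)=\hat\zeta\chi_E(g)$, and $\chi_E(\gamma*g)=\chi_E(g)$ by~\eqref{eqn:eigen}. Hence $\chi_E$ vanishes above the elements that are not $\lambda$-regular, and it is determined by its values at the $g_x$.

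\begin{lem}\label{lem:inj}
Let $\bk=\F$ or $\K$. If $\chara\bk=p$, then $\chi$ is injective on $R\otimes\sK(\sA^\lambda_\bk)$. If $\chara\bk=0$ and $p\nmid|\bA|$, it is injective on $\sK(\sA^\lambda_\bk)$.
\end{lem}

\begin{proof}
Restricting a module $E$ to $\bA^\lambda$ and inducing back gives $E\otimes_{\bk'}\bk'[\Pi^\lambda/\bA^\lambda]$. By Galois descent this is a direct sum of copies of $E$. So restriction to $\bA^\lambda$ is injective on Grothendieck groups. The same is true of extension of scalars from $\bk'$ to an algebraic closure $\overline\bk$. It therefore suffices to prove that the functions $\chi_E$ are linearly independent, where $E$ runs over the simple modules of the twisted group algebra $\overline\bk\otimes_{\bk'}\sA_\bk(\bA^\lambda)$.

The traces of these modules are linearly independent over $\overline\bk$, as functions on the basis elements $\tilde y$ with $y\in\bA^\lambda$. Each $\tilde y$ has a scalar multiple of finite order. In characteristic $p$, this multiple has the same trace as its $p$-regular part, which is a scalar multiple of an element of $\bS$. So the traces remain independent on $\bS$, where they are the reductions modulo $p$ of the $\chi_E$. Hence the $\chi_E$ are independent over $R$.

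In the second case, each $\tilde y$ is itself a scalar multiple of an element of $\bS$. On $\bS$, the traces are the images of the $\chi_E$ under the embedding $\Z[\hat\mu_m]\to\K'$ given by $\hat\zeta\mapsto\zeta$. The claim follows.
\end{proof}

\begin{prop}\label{prop:image}
For $\bk\in\{\O,\K,\F\}$, the map $e\mapsto(\chi_e(g_x))_x$ restricts to an isomorphism
\[
R\otimes J_\bk(\Pi^\lambda)\xrightarrow{\sim}\bigoplus_{x\in\mathscr R^\lambda}n_\bk(\Pi^{\lambda,x})\,R .
\]
\end{prop}

\begin{proof}
The map is injective by Lemma~\ref{lem:inj}. Fix $x\in\mathscr R^\lambda$, and put $g=g_x$. If $e\in J_\bk(\Pi^\lambda)$, then each $e(g,\zeta)$ lies in $J_\bk(\Pi^{\lambda,x})$. So $\chi_e(g)$ is divisible by $n_\bk(\Pi^{\lambda,x})$. It remains to find an element of $R\otimes J_\bk(\Pi^\lambda)$ whose character is supported above the orbit of $x$, and whose value at $g$ is $n_\bk(\Pi^{\lambda,x})$ times a unit.

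We first record the character of an induced module. Let $\bH\subset\Pi^\lambda$, let $E$ be an $\sA_\F(\bH)$-module, and let $g'\in\bS$ have image $y$. The element $g'$ permutes the summands $\tilde\gamma\otimes E$ of $\Ind_\bH^{\Pi^\lambda}E$. On an orbit of length $s>1$, its eigenvalues are stable under multiplication by $s$-th roots of unity, so they contribute $0$. By~\eqref{eqn:eigen} we obtain
\begin{equation}\label{eqn:induced}
\chi_{\Ind E}(g')=\sum_{\gamma\in\Pi^\lambda/\bH,\ \gamma^{-1}*y\in\bH}\chi_E(\gamma^{-1}*g').
\end{equation}

Let $r$ be the order of $x$, and let $\bP$ be a Sylow $p$-subgroup of $\Pi^{\lambda,x}$. For $\gamma\in\bP$ we have $\gamma x\gamma^{-1}=x^{c(\gamma)}$. Thus $\bH=\langle x\rangle\rtimes\bP$ is a subgroup of $\Pi^{\lambda,x}$, and its $p$-regular elements are the powers of $x$. The same relation shows that each $\omega\in\mu_r$ defines a semilinear representation $\theta_\omega$ of $\bH$ on $\O'$, in which $x$ acts by $\omega$ and $\bP$ acts through $\Gamma$.

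Choose $w\in J_\bk(\Pi^{\lambda,x})$ of dimension $n_\bk(\Pi^{\lambda,x})$, and put
\[
w'=\sum_{\zeta\in\mu_m}\hat\zeta^{-1}\,w(g,\zeta),\qquad
e=\sum_{\omega\in\mu_r}\hat\omega^{-1}\Ind_\bH^{\Pi^\lambda}(\theta_\omega\otimes_{\O'}w').
\]
All the functors involved are exact and $\O$-linear, so $e\in R\otimes J_\bk(\Pi^\lambda)$. We have $\chi_{w'}(g)=\dim w$. On $\langle x\rangle$, the function $\sum_\omega\hat\omega^{-1}\chi_{\theta_\omega}$ equals $r$ at $x$ and $0$ elsewhere. By~\eqref{eqn:induced}, $\chi_e$ is supported above the orbit of $x$. Since $\Pi^{\lambda,x}$ fixes $g$, the same formula gives
\[
\chi_e(g)=r\,[\Pi^{\lambda,x}:\bH]\dim w=[\Pi^{\lambda,x}:\bP]\;n_\bk(\Pi^{\lambda,x}).
\]
The index $[\Pi^{\lambda,x}:\bP]$ is a unit in $R$.
\end{proof}

\section{Grothendieck groups}
\label{sec:groth}

We now return to the group $G$, and assemble the results of the last two sections.

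\subsection{The main theorem}

Let $\mathscr R$ be the set of pairs $(\lambda,x)$ with $\lambda\in\Lambda$ and $x\in\mathscr R^\lambda$. We write $n_\bk(\lambda,x)$ for $n_\bk(\Pi^{\lambda,x})$.

\begin{thm}\label{thm:main}
Let $G$ be a disconnected reductive group over a Henselian discrete valuation ring of residue characteristic $p>0$.
\begin{enumerate}
\item\label{it:formula}
There are isomorphisms
\[
\coker d\cong\bigoplus_{(\lambda,x)\in\mathscr R}\Z\Big/\frac{n_\K(\lambda,x)}{n_\F(\lambda,x)}\Z,\qquad
\ker j\cong\bigoplus_{(\lambda,x)\in\mathscr R}\Z\Big/\frac{n_\O(\lambda,x)}{n_\F(\lambda,x)}\Z .
\]
Both groups are killed by $|\bA|_p$, and $\ker j$ is the torsion subgroup of $\sK(G)$.
\item\label{it:inj}
The map $d$ is injective if and only if $\chara\K=p$ or $p\nmid|\bA|$.
\end{enumerate}
In particular, $d$ and $j$ are isomorphisms if $p\nmid|\bA|$. If $\chara\K=0$, this condition is also necessary for $d$ to be an isomorphism.
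\end{thm}

\begin{proof}
\eqref{it:formula} By Proposition~\ref{prop:ch} and~\eqref{eqn:loc}, we have
\[
\coker d\cong\bigoplus_{\lambda\in\Lambda}J_\F(\Pi^\lambda)/J_\K(\Pi^\lambda),\qquad
\ker j\cong\bigoplus_{\lambda\in\Lambda}J_\F(\Pi^\lambda)/J_\O(\Pi^\lambda).
\]
By Lemma~\ref{lem:proj}, each summand is a finite $p$-group, and the ratios in the statement divide $|\bA|_p$. Since $R$ is unramified over $\Z_p$, a finite abelian $p$-group $M$ is determined by the $R$-module $R\otimes M$. The formulas now follow from Proposition~\ref{prop:image}. As $\sK(G_\K)$ is free, $\ker j$ is the torsion subgroup.

\eqref{it:inj} If $\chara\K=p$ or $p\nmid|\bA|$, then $\chi$ is injective on each $\sK(\sA^\lambda_\K)$ by Lemma~\ref{lem:inj}. Since $d$ preserves $\chi$, it is injective.

Otherwise, choose $y\in\bA$ of order $p$. The algebra $\sA^0$ is the skew group ring $\O'\rtimes\Pi$. The class $[\K'[\Pi]]-p\,[\K'[\Pi/\langle y\rangle]]$ is induced from the class $[\K'[\langle y\rangle]]-p\,[\K']$, so it is killed by $d$. It is nonzero, because the trace of $y$ on it is a negative integer.
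\end{proof}

\begin{rmk}
If $\chara\F=0$, then $d$ and $j$ are always isomorphisms. Indeed, Section~\ref{sec:reduction} applies with $m=|\bA|^2$. All $\sA^\lambda_\F$-modules are projective, so $d$ is surjective. It is injective by the second case of Lemma~\ref{lem:inj}, with $\chi$ valued in the $m$-th cyclotomic ring.
\end{rmk}

\subsection{Algebraically closed residue fields}

Assume in this subsection that $\F$ is algebraically closed and $\chara\K=0$. We take $\O'=\O$, so that $\Pi=\bA$. Then $\sA^\lambda$ is the twisted group algebra attached to a class
\[
\alpha^\lambda\in H^2(\bA^\lambda,\O^\times),
\]
namely the pushout of the extension $\bN^\lambda$ along $\lambda$. The group $\Pi^{\lambda,x}$ is the centralizer of $x$ in $\bA^\lambda$. For a Sylow $p$-subgroup $\bP$ of this centralizer, put
\begin{align*}
a(\lambda,x)&=\text{the gcd of the dimensions of the simple $\K\otimes\sA(\bP)$-modules},\\
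b(\lambda,x)&=\text{the least dimension of a simple $\overline\K\otimes\sA(\bP)$-module}.
\end{align*}
We call a weight \emph{minuscule} if its pairing with every positive coroot is $0$ or $1$.

\begin{thm}\label{thm:closed}
Assume that $\F$ is algebraically closed and $\chara\K=0$.
\begin{enumerate}
\item\label{it:ab}
We have $\coker d\cong\bigoplus_{\mathscr R}\Z/a(\lambda,x)\Z$ and $\ker j\cong\bigoplus_{\mathscr R}\Z/b(\lambda,x)\Z$. Moreover, $b(\lambda,x)^2$ divides $|\bA|_p$.
\item\label{it:surj}
The map $d$ is surjective if and only if $\alpha^\lambda$ has order prime to $p$ for every minuscule $\lambda$.
\item\label{it:swan}
The map $j$ is bijective if and only if the image of $\alpha^\lambda$ in $H^2(\bA^\lambda,\overline\K^\times)$ has order prime to $p$ for every minuscule $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Restriction and induction show that $n_\bk(\bP)$ divides $n_\bk(\lambda,x)$, which divides $[\Pi^{\lambda,x}:\bP]\,n_\bk(\bP)$. Since $n_\bk(\bP)$ divides $|\bP|$, it is the $p$-part of $n_\bk(\lambda,x)$. We have $n_\F(\bP)=1$ because $H^2(\bP,\F^\times)=0$, and $n_\K(\bP)=a(\lambda,x)$ by definition.

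Let $V$ be a simple $\sA_\K(\bP)$-module. By Lang's theorem $\K$ is a $C_1$ field~\cite[II.3.3]{serre-gal}, so $\mathbb L=\End(V)$ is commutative. It is a totally ramified extension of $\K$, so $v(\mathrm N_{\mathbb L/\K}\mathbb L^\times)=\Z$. For $u\in\mathbb L^\times$ we have $\det_\K u=\mathrm N_{\mathbb L/\K}(u)^{\dim_{\mathbb L}V}$, and $\dim_{\mathbb L}V$ is the dimension of the simple constituents of $\overline\K\otimes V$. By Lemma~\ref{lem:kernel}, $n_\O(\bP)$ is therefore the gcd of the dimensions of the simple $\overline\K\otimes\sA(\bP)$-modules. By Schur's theory of projective representations, these dimensions divide $|\bP|$ and their squares add up to $|\bP|$. So $n_\O(\bP)=b(\lambda,x)$, and~\eqref{it:ab} follows from Theorem~\ref{thm:main}.

Next we prove~\eqref{it:surj} and~\eqref{it:swan} with ``dominant'' in place of ``minuscule''. If $\alpha^\lambda$ has order prime to $p$, it is trivial on all $p$-subgroups, so all $a(\lambda,x)$ equal $1$. Conversely, suppose that $a(\lambda,1)=1$, and let $\bP$ be a Sylow $p$-subgroup of $\bA^\lambda$. Then $\sA_\K(\bP)$ has a module of dimension prime to $p$. Taking determinants shows that $\alpha^\lambda$ vanishes in the $p$-primary group $H^2(\bP,\K^\times)$. Since $\K^\times=\O^\times\times\pi^\Z$, it vanishes in $H^2(\bP,\O^\times)$. Hence it has order prime to $p$. The same argument over $\overline\K$ applies to $b(\lambda,x)$.

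Finally, let $\lambda\in\bX^+$. Its coset modulo the root lattice contains a unique minuscule weight $\lambda_0$, see~\cite[Chap.~VIII, \S7, no.~3]{bourbaki}. By uniqueness, $\bA^\lambda\subset\bA^{\lambda_0}$. It suffices to show that $\alpha^\lambda$ is the restriction of $\alpha^{\lambda_0}$. The two classes differ by the pushout of $\bN^\lambda$ along $\lambda-\lambda_0$, which is a character of the adjoint torus $T_{\mathrm{ad}}$. The pushout of $\bN^\lambda$ along $T(\O)\to T_{\mathrm{ad}}(\O)$ acts on the set of pinnings of $(G^\circ,B,T)$, and $T_{\mathrm{ad}}(\O)$ acts simply transitively on this set. So the stabilizer of a pinning splits this pushout.
\end{proof}

\subsection{Non-Henselian rings}
\label{ss:hensel}

The next result extends the formula for $\ker j$ to all discrete valuation rings. In particular, $j$ is an isomorphism over any such ring if $p\nmid|\bA|$.

\begin{prop}\label{prop:hensel}
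Let $G$ be a flat affine group scheme over a discrete valuation ring $\O$. The group $\ker j$ does not change under base change to the Henselization $\O^h$.
\end{prop}

\begin{proof}
The two rings have the same residue field. By~\eqref{eqn:loc}, we must show that the two maps $i$ have the same kernel in $\sK(G_\F)$. The kernel for $\O$ is clearly contained in the kernel for $\O^h$.

For the converse, let $\K^h$ be the fraction field of $\O^h$, and let $u$ be an automorphism of a simple $G_{\K^h}$-module $W$. As $W$ embeds in $\K^h\otimes\cO(G_\K)$, it is a composition factor of $\K^h\otimes V$ for some simple $G_\K$-module $V$. This module is semisimple, because $\K^h/\K$ is separable. So we can extend $u$ by the identity to an automorphism $u_1$ of $\K^h\otimes V$, with $\delta(u_1)=\delta(u)$.

Let $L\subset V$ be a stable lattice, and put $L^h=\O^h\otimes L$. Since $\K$ is dense in $\K^h$, there is $u_2\in\End_{G_\K}(V)$ with $u_1^{-1}u_2\in1+\pi\End_{\O^h}(L^h)$. Then $u_2L^h=u_1L^h$, so $\delta(u)=\delta(u_2)$. We conclude by Lemma~\ref{lem:kernel}.
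\end{proof}

\subsection{Examples}

Let $q>1$ be a power of $p$. In the following examples $\bA$ is a $p$-group, and we can take $\O'=\O$. The only $p$-regular element is $x=1$.

(a) Suppose that $\chara\K=0$ and that $\O$ contains a primitive $q$-th root of unity $\zeta$. Let $G=\Gm\times(\Z/q)^2$, with product
\[
(t,a,b)(t',a',b')=(tt'\zeta^{a'b},\,a+a',\,b+b').
\]
For $\lambda\in\Z$, the algebra $\sA^\lambda$ has generators $X,Y$ and relations $X^q=Y^q=1$ and $YX=\zeta^\lambda XY$. Let $s_\lambda$ be the order of $\zeta^\lambda$. All simple modules over $\overline\K$ have dimension $s_\lambda$, and all of them are defined over $\K$. On the other hand $\zeta\equiv1\pmod\pi$, so $n_\F=1$. Hence
\[
\coker d\cong\ker j\cong\bigoplus_{\lambda\in\Z}\Z/s_\lambda\Z .
\]
The exponent is $q=|\bA|^{1/2}$, so the bound in Theorem~\ref{thm:closed} is sharp.

The same computation applies with $\mathrm{SL}_q$ in place of $\Gm$, if we view $\zeta$ as a scalar matrix and replace $\zeta^\lambda$ by $\lambda(\zeta)$. For $q=2$ this group is defined over $\Z$. Over $\Z_2$, its decomposition map is not surjective, and $\sK(G)$ contains infinitely many elements of order $2$.

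(b) For $u\in\O^\times$, let $G_u$ be the central extension of $\Z/q$ by $\Gm$ in which a lift $y$ of the generator satisfies $y^q=u$. For the weight $1$ we have $\sA^1=\O[y]/(y^q-u)$.

If $u=1+\pi$, then $y^q-u$ is an Eisenstein polynomial in $y-1$. So $n_\K=q$ and $n_\F=1$, and $\coker d$ has exponent $q=|\bA|$. This works over every $\O$.

Now suppose that $\chara\K=p$ and $u=1+\pi^qw$, where the residue of $w\in\O$ is not a $p$-th power. Then $\sA^1_\K=\K(w^{1/q})$ has degree $q$ and ramification index $1$. So $n_\O=q$ and $n_\F=1$, and $\ker j$ has exponent $|\bA|$. Thus both bounds in Theorem~\ref{thm:main} are sharp.

\section{Finite flat component groups}
\label{sec:flat}

In this section $\O$ is strictly Henselian and $\chara\K=0$, but we drop the smoothness assumption. We consider an affine $\O$-group scheme $G$ with a closed normal reductive subgroup $H$ such that $A=G/H$ is finite and flat.

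\subsection{The multiplicative part}

\begin{lem}\label{lem:mult}
There is a connected normal subgroup $Z\subset A$ of multiplicative type such that the identity component of $Q=A/Z$ has unipotent special fiber.
\end{lem}

\begin{proof}
Assume first that $A$ is connected and nontrivial, and argue by induction on its order. This order is a power of $p$, and $A_\K$ is \'etale. So the center of $A_\K$ is nontrivial. Its closure $C$ is a flat central subgroup of $A$. Let $M\subset C$ be the Cartier dual of the maximal \'etale quotient of the dual $C^\vee$.

Suppose that $M\neq1$. Let $Z'\subset A/M$ be given by induction, and let $Z$ be its preimage. The commutator of $Z$ defines a morphism from the connected group $Z'$ to the \'etale group $\underline{\Hom}(Z',M)$, which must be trivial. So $Z$ is commutative. Its dual is an extension of \'etale groups, so $Z$ is of multiplicative type, as required.

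Suppose that $M=1$. Then $C^\vee$ is connected, so $C_\F$ is unipotent. Let $Z'\subset A/C$ be given by induction. It is central, because $A/C$ is connected and $\underline{\mathrm{Aut}}(Z')$ is \'etale. The commutator therefore defines a homomorphism $Z'\times A\to C\times A$ of group schemes over $A$. Its Cartier dual goes from a connected scheme to an \'etale $A$-group, so it is trivial. Hence the preimage of $Z'$ is central in $A$, which forces $Z'=1$. Thus $A_\F$ is unipotent, and we take $Z=1$.

In general, take the subgroup $Z$ constructed for the identity component $A^\circ$. Let $\O_1$ be the ring of integers in a finite extension of $\K$, and let $a\in A(\O_1)$. Conjugation by $a$ defines a homomorphism $Z\to A^\circ/Z$ over $\O_1$, which is trivial on the special fiber. It is therefore trivial, since the weights of $Z$ on the regular representation of $A^\circ/Z$ can be read off on that fiber. So $Z_\K$ is normal in $A_\K$, and $Z$ is normal by flatness.
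\end{proof}

Note that $A_\F$ is linearly reductive if and only if $p\nmid|Q|$.

\subsection{The Cartan map}

\begin{lem}\label{lem:cartan}
In $\sK(Q_\F)$, the class of the trivial module multiplied by $|Q|_p$ is a difference of classes of projective modules.
\end{lem}

\begin{proof}
The simple $Q_\F$-modules are those of the constant group $\bQ=Q/Q^\circ$, and they are absolutely simple. So the Cartan matrix does not change under field extension, and we may work over $\overline\F$. There the group is $U\rtimes\bQ$ with $U$ infinitesimal unipotent, and its Grothendieck ring is the ring $\sK$ of virtual Brauer characters of $\bQ$.

Let $\theta\in\sK$ be the class of $\cO(U)$ under conjugation. Induction from $\bQ$ preserves injective modules, which are the same as projective modules, and it multiplies classes by $\theta$. By~\cite[Theorem~35]{serre-lin}, the classes of projective modules thus span a group containing $|\bQ|_p\,\theta\,\sK$. It suffices to show that $\theta$ divides $|U|$ in $\sK$.

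Let $x\in\bQ$ be $p$-regular, and let $U_1$ be the first Frobenius kernel of $U$. The algebra $\cO(U)$ is free over the local ring $\cO(U/U_1)$, and $x$ acts semisimply. By Nakayama's lemma, $\cO(U)\cong\cO(U/U_1)\otimes\cO(U_1)$ as $\langle x\rangle$-modules. Moreover $\cO(U_1)=\overline\F[t_1,\dots,t_s]/(t_1^p,\dots,t_s^p)$, where the $t_l$ can be chosen to be eigenvectors of $x$. By induction, $\theta(x)$ is a product of $\log_p|U|$ factors $1+\xi+\dots+\xi^{p-1}$, where $\xi$ is a root of unity of order prime to $p$. Each factor is either $p$ or a cyclotomic unit.

Hence $f=|U|/\theta$ takes values in cyclotomic integers. In particular $\theta^{-1}$ is integral over $\Z[1/p]$, so it is a polynomial in $\theta$ over $\Z[1/p]$. This shows that $f\in\sK[1/p]$. On the other hand, Proposition~\ref{prop:image} for the constant group $\bQ$ says that $R\otimes\sK$ consists of all $R$-valued functions on the $p$-regular classes. So $f\in R\otimes\sK$. Together these give $f\in\sK$.
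\end{proof}

\subsection{Invertibility of $d$}

\begin{thm}\label{thm:flat}
Let $\O$ be strictly Henselian of mixed characteristic, and let $G$ be an extension of a finite flat group scheme $A$ by a reductive group scheme.
\begin{enumerate}
\item The groups $\coker d$ and $\ker j$ are killed by $|Q|_p$, hence by $|A|_p$.
\item If $A_\F$ is linearly reductive, then $d$ and $j$ are isomorphisms. Otherwise $d$ is not injective.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $T\subset B$ in the split group $H$, and let $N$ be the normalizer of this pair in $G$. Since $H$ acts transitively on the scheme of such pairs, $N$ is an extension of $A$ by $T$. It acts on $\bX$ through the constant group $A/A^\circ$. For $\lambda\in\bX^+$, let $N^\lambda$ be the stabilizer of $\lambda$.

The weight $\lambda$ part of $\cO(N^\lambda)$ for translation by $T$ is a subcoalgebra. It is a line bundle on $N^\lambda/T$, so it is finite and free over $\O$. Let $\sA^\lambda$ be the dual algebra. Its modules are the $N^\lambda$-modules on which $T$ acts by $\lambda$.

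Proposition~\ref{prop:ch} holds for these algebras. In its proof, we now take $\tilde E=\Ind_{N^\lambda}^NE$, inflated to the normalizer $N_G(B)$, and $\nabla(\lambda,E)=\Ind_{N_G(B)}^G\tilde E$. Since $G/N_G(B)=H/B$, the restriction of $\nabla(\lambda,E)$ to $H$ is $\Ind_B^H\tilde E$. The projection of a $G$-module onto its weight spaces of largest height is $N_G(B)$-equivariant, and the rest of the argument is unchanged.

Let $D\subset N^\lambda$ be the preimage of $Z$, and put $Q^\lambda=N^\lambda/D\subset Q$. The group $D_\F$ is linearly reductive. Let $E$ be an $\sA^\lambda_\F$-module and $M$ a projective $Q_\F$-module. Then $M$ is projective over $Q^\lambda_\F$, so the functor
\[
\Hom_{N^\lambda_\F}(E\otimes M,-)=\Hom_{Q^\lambda_\F}\bigl(M,\Hom_{D_\F}(E,-)\bigr)
\]
is exact. Thus $E\otimes M$ is a projective $\sA^\lambda_\F$-module, and it lifts to $\O$. By Lemma~\ref{lem:cartan}, $|Q|_p[E]$ lies in the image of $d$. As $\ker j$ is a quotient of $\coker d$, this proves~(1).

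Suppose that $p\nmid|Q|$. Then $N^\lambda_\F$ is linearly reductive, so $\sA^\lambda_\F$ is a separable algebra. Since $\F$ is separably closed, it is a product of matrix algebras over $\F$. Lifting matrix units, we see that $\sA^\lambda$ is a product of matrix algebras over $\O$. So $d$ and $j$ are isomorphisms.

Suppose that $p$ divides $|Q|$. Then $Q$ has a flat subgroup $C\neq1$ with unipotent special fiber: take $C=Q^\circ$ if this is nontrivial, and a subgroup of order $p$ otherwise. All composition factors of $\cO(C_\F)$ are trivial. Inducing to $Q$, we find that $d$ kills $[\cO(Q_\K)]-|C|\,[\cO(Q_\K/C_\K)]$. This class is nonzero in $\sK(G_\K)$, because the trivial module occurs in it with multiplicity $1-|C|$.
\end{proof}

\begin{rmk}
In contrast with Theorem~\ref{thm:main}, the hypothesis $\chara\K=0$ cannot be removed here. Let $p$ be odd and $\O=\overline{\F}_p[[\pi]]$. Let $G$ be the group of height one whose Lie algebra is spanned by $h$, $e$ and $\pi f$ in $\mathfrak{sl}_2(\K)$. The simple $G_\F$-modules are the $p$ characters of the subgroup with Lie algebra $\F h$. The weights of any $G_\K$-module are stable under change of sign, so $\coker d$ has positive rank.
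\end{rmk}

\end{document}
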